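\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newenvironment{enuma}{\begin{enumerate}[{\rm(a) }]}{\end{enumerate}}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\pcom}{^{\wedge}_{p}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\ol}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\tF}{{}^2\!F_4}

\title{Minimal realizations of fusion systems}
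\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D20. Secondary 55R35, 20D06}
\keywords{Fusion systems, finite groups, classifying spaces, $p$-completion.}

\begin{document}

\begin{abstract}
We determine how large the smallest finite group with a given $p$-fusion
system can be. Every realizable fusion system over a $p$-group $S$ is
realized by a group of order at most $\exp(C|S|^{1/2})$, for an absolute
constant $C$. The exponent $1/2$ is optimal when $p=2$ or $3$, and the
optimal exponent for $p\ge5$ is $1/p$. Although the smallest realization can
be exponentially large, we show that one can decide in quasi-polynomial time
whether a saturated fusion system is exotic.
\end{abstract}

\maketitle

A finite group $G$ with Sylow $p$-subgroup $S$ determines a saturated fusion
system $\calf_S(G)$, which records the maps between subgroups of $S$ given by
conjugation in $G$. We say that $G$ \emph{realizes} every fusion system
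isomorphic to this one. A saturated fusion system which no finite group
realizes is \emph{exotic}. We refer to \cite{AKO} for the general theory.

How to tell realizable systems from exotic ones is a recurrent question in the
subject (cf.\ \cite{BMOR}). Saturation is a finite condition, and there are
algorithms which list the saturated fusion systems over a given $p$-group
\cite{PS}. The definition of realizability, on the other hand, quantifies over
all finite groups. This paper deals with the effective form of the question:
how large a group can be needed to realize a fusion system over $S$, and how
quickly can one decide whether there is such a group?

Set $\theta_2=\theta_3=1/2$, and $\theta_p=1/p$ for $p\ge5$. Our first theorem
bounds the order of a smallest realization.

\begin{Th} \label{ThA}
There is an absolute constant $C$, and for each prime $p$ a constant $C_p$,
such that each realizable fusion system over a finite $p$-group $S$ is
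realized by a finite group $G$ with
\[ \log|G|\le C\,|S|^{1/2} \qquad\textup{and}\qquad
   \log|G|\le C_p\,|S|^{\theta_p}. \]
\end{Th}

So a finite search suffices to decide whether a fusion system is exotic. The
next theorem says that one can do much better than to carry out that search.

\begin{Th} \label{ThB}
There is an algorithm which, given the multiplication table of a finite
$p$-group $S$ and a set of morphisms generating a saturated fusion system
$\calf$ over $S$, decides in $\exp\bigl((\log|S|)^{O(1)}\bigr)$ steps whether
$\calf$ is exotic.
\end{Th}

The algorithm does not list the elements of a realizing group. In general it
could not do so, since Theorem \ref{ThA} is sharp at every prime.

\begin{Th} \label{ThC}
For each prime $p$, there is $c_p>0$ and there are realizable fusion systems
over arbitrarily large $p$-groups $S$, such that $\log|G|\ge
c_p|S|^{\theta_p}$ for every finite group $G$ which realizes one of them.
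\end{Th}

The main difficulty in Theorem \ref{ThA} comes from components of Lie type in
characteristic different from $p$, whose size is not controlled by $S$. Broto,
M\o ller, and Oliver \cite{BMO1} showed, using homotopy fixed points, that the
$p$-fusion system of $\GG(q)$ depends only on $\GG$ and on the closed subgroup
of $\Z_p^\times$ generated by $q$. But a component of $G$ cannot simply be
exchanged for the smallest group with the same fusion system, because the
automorphisms which $G$ induces on it need not exist on the smaller group.
This is the lifting problem behind the notion of tameness of Andersen, Oliver,
and Ventura \cite{AOV}, who rebuild an extension by a pullback construction
once the outer action has been lifted. We use that technique, at the level of
classifying spaces, together with an equivariant form of the argument in
\cite{BMO1}. We lift only those automorphisms which $G$ really induces. A
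field automorphism of order $p^j$ then costs a factor $p^j$ in $\log|G|$, while
it contributes a factor of at least $p^{pj}$ to $|S|$. This is where the
exponent $1/p$ comes from. The exception at $p=3$ is caused by the Ree groups
$\tF(2^f)$.

The closest earlier results are the structural criteria for realizability of
Broto, M\o ller, Oliver, and Ruiz \cite{BMOR} and of Henke and Lynd \cite{HL},
and the tame realizations constructed in \cite{BMO2}. Decidability alone could
be extracted from those papers, and Theorem \ref{ThB} relies on the main
theorem of \cite{BMOR}. To our knowledge, no bound on the order of a
realization, and no running time, has been given or conjectured before. We do
not know whether there is a polynomial time algorithm. All three theorems
depend on the classification of finite simple groups.

The replacement of components is described in Section \ref{s:replace}, and the
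spaces needed for it are constructed in Section \ref{s:Lie}. Theorems
\ref{ThA} and \ref{ThB} are proven in Sections \ref{s:bound} and \ref{s:alg},
and the examples for Theorem \ref{ThC} are given in Section \ref{s:ex}.
Throughout, $v_p$ is the $p$-adic valuation, $n_p$ is the $p$-part of $n$, and
$C$ denotes an absolute constant which can change from one line to the next.

\section{Replacing components of finite groups} \label{s:replace}

\subsection{Background on $p$-equivalences}

A \emph{$p$-equivalence} is a map which induces an isomorphism on
$H_*(-;\F_p)$. We write $X\pcom$ for the Bousfield--Kan $p$-completion of $X$,
and $G\sim_pH$ when the finite groups $G$ and $H$ have isomorphic $p$-fusion
systems. The following facts are standard.

\begin{Lem} \label{basic}
\begin{enuma}
\item If $G$ and $H$ are finite groups, and $BG$ and $BH$ are joined by a
chain of $p$-equivalences, then $G\sim_pH$.
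\item A map of spaces over $BQ$ which is a $p$-equivalence on homotopy fibers
induces isomorphisms in homology and cohomology with coefficients in any
$Q$-module of finite $p$-power order.
\item A $p$-equivalence $U\to V$ of connected spaces lifts to a
$p$-equivalence between the coverings defined by any epimorphism from
$\pi_1(V)$ to a finite $p$-group. In particular, for a finite group $G$, the
map from $BO^p(G)$ to the universal cover of $BG\pcom$ is a $p$-equivalence.
\end{enuma}
\end{Lem}

\begin{proof}
In (a), we have $BG\pcom\simeq BH\pcom$, and this implies $G\sim_pH$ by
\cite{MP} (see also \cite[\S\,III.1]{AKO}). Point (b) follows from the Serre
spectral sequence. Point (c) holds since the $\F_p$-group ring of a finite
$p$-group is filtered by trivial modules, and since $BG\to BG\pcom$ is a
$p$-equivalence with $\pi_1(BG\pcom)\cong G/O^p(G)$ \cite[\S\,III.1]{AKO}.
\end{proof}

A \emph{minimal realization} of $\calf$ is a finite group of least order which
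realizes it. For a component $L$ of a finite group, we set $\ol L=L/Z(L)$.

\begin{Lem} \label{minimal}
Let $G$ be a minimal realization. Then $O_{p'}(G)=1$. For each component $L$
of $G$, $Z(L)$ is a $p$-group and $\ol L$ has nonabelian Sylow $p$-subgroups.
\end{Lem}

\begin{proof}
Since $G\sim_pG/O_{p'}(G)$, we have $O_{p'}(G)=1$. Hence $Z(L)$ is a $p$-group
and $p$ divides $|\ol L|$. Let $E$ be the normal closure of $L$, and let $T$ be
a Sylow $p$-subgroup of $E$. Assume $T/Z(E)$ is abelian. By Swan's theorem
\cite{Sw}, $B(N_E(T)/Z(E))\to B(E/Z(E))$ is a $p$-equivalence. So is
$BN_E(T)\to BE$, by the spectral sequences of the two central extensions. Since
$G=E\cdot N_G(T)$, the map $BN_G(T)\to BG$ is a $p$-equivalence by Lemma
\ref{basic}(b). But $N_G(T)$ is a proper subgroup of $G$, and this contradicts
minimality.
\end{proof}

\subsection{Models and the replacement of a component}

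\begin{Defi}
Let $Y$ be a connected space with finite fundamental group and universal cover
$\til Y$. A \emph{$p$-model} of $Y$ is a finite group $A$ with a map $BA\to Y$
such that $A\to\pi_1(Y)$ is onto, and such that for the kernel $K$ of this
homomorphism, the lifted map $BK\to\til Y$ is a $p$-equivalence. We call $K$
the \emph{kernel} of the model.
\end{Defi}

\begin{Prop} \label{replace}
Let $L$ be a component of a finite group $G$, where $Z(L)$ is a $p$-group, and
let $n$ be the number of $G$-conjugates of $L$. Let $A$ be a subgroup of
$\Aut(\ol L)$ which contains the image of $N_G(L)$. Assume that $A$ and $A'$
are $p$-models of the same space $Y$, with kernels $K$ and $K'$, that $\ol
L\le K$, and that $B\ol L\to BK$ is a $p$-equivalence. Then there is a finite
group $G'\sim_pG$ with
\[ |G'|=|G|\cdot\bigl(|K'|/|\ol L|\bigr)^n. \]
In particular, if $G$ is a minimal realization, then $|\ol L|\le|A'|$.
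\end{Prop}

\begin{proof}
Let $E$ be the normal closure of $L$. Set $Z=Z(E)$, $\ol G=G/Z$, $Q=G/E$, and
$\Delta=\pi_1(Y)$. Thus $Z$ is a $Q$-module of $p$-power order. Identify each
conjugate of $\ol L$ with $\ol L$ by means of an element of $G$. Conjugation
then defines a homomorphism $\ol G\to A\wr\Sigma_n$ which sends $E/Z$
isomorphically to $\ol L{}^n$. Since $\ol L\le K$, it induces a homomorphism
$Q\to\Delta\wr\Sigma_n$.

The Borel construction $(Y^n)_{h\Sigma_n}$ has fundamental group
$\Delta\wr\Sigma_n$ and universal cover $\til Y^n$. Define a space $W$ and a
group $\ol G{}'$ as the (homotopy) pullbacks
\[ W=BQ\times_{B(\Delta\wr\Sigma_n)}(Y^n)_{h\Sigma_n}
   \qquad\textup{and}\qquad
   \ol G{}'=Q\times_{\Delta\wr\Sigma_n}(A'\wr\Sigma_n). \]
Then $\ol G{}'$ is an extension of $Q$ by $(K')^n$. The two $p$-models induce
maps $B\ol G\to W\leftarrow B\ol G{}'$ over $BQ$. On homotopy fibers these are
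the $p$-equivalences $B\ol L{}^n\to\til Y^n\leftarrow(BK')^n$.

By Lemma \ref{basic}(b), there is $\xi\in H^2(W;Z)$ which pulls back to the
class of the extension $Z\to G\to\ol G$. Let $G'$ be the extension of $\ol
G{}'$ by $Z$ whose class is the pullback of $\xi$, and let $\widehat W\to W$
be the fibration with fiber $BZ$ classified by $\xi$. Its pullbacks to $B\ol
G$ and $B\ol G{}'$ are $BG$ and $BG'$. Each $H_i(BZ;\F_p)$ is a finite
$\F_p[Q]$-module, so $BG\to\widehat W\leftarrow BG'$ are $p$-equivalences by
Lemma \ref{basic}(b) and the Serre spectral sequence. Thus $G'\sim_pG$, and
$G'$ has the required order.
\end{proof}

\section{Groups of Lie type and their automorphisms} \label{s:Lie}

\subsection{Background on groups of Lie type}

Fix a prime $r\ne p$ and a simple adjoint algebraic group $\GG$ of rank $\ell$
over $\ol\F_r$. We regard $\GG$ as the discrete group of its $\ol\F_r$-points.
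Let $\psi_r\in\Aut(\GG)$ be the standard Frobenius map, and let $D$ be the
group of graph automorphisms given by the symmetries of the Dynkin diagram.
Thus $D$ embeds in $\Sigma_3$. Set $\Psi=\gen{\psi_r}\times D$, except when
$(\GG,r)$ is $(B_2,2)$, $(F_4,2)$, or $(G_2,3)$. In those cases, set
$\Psi=\gen\rho$, where $\rho$ is the special isogeny with $\rho^2=\psi_r$.

By a \emph{pair} for $\GG$, we mean a subgroup $\Pi\le\Psi$ together with a
central element $\sigma\in\Pi$ of the form $\tau\psi_r^f$ or $\rho^f$, where
$\tau\in D$ and $f\ge1$. The pair is \emph{standard} if
$\Pi\le\gen{\psi_r}\times D$. To each pair we associate the finite groups
\[ M=\GG^\sigma,\qquad M_0=O^{r'}(M),\qquad \Phi=\Pi/\gen\sigma,\qquad
   A(\Pi,\sigma)=M\rtimes\Phi. \]
The quotient $M/M_0$ is abelian of order at most $\ell+1$. With finitely many
exceptions, each simple group of Lie type in characteristic $r$ is one of the
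groups $M_0$, and then $\Aut(M_0)=M\rtimes C_\Psi(\sigma)/\gen\sigma$
\cite[\S\S\,2.2, 2.5]{GLS}. So every group between $M$ and $\Aut(M_0)$ has the
form $A(\Pi,\sigma)$.

Set $X=B\GG\pcom$. The group $\Psi$ acts on $X$ by functoriality. Let $W$ be
the Weyl group, and $\Lambda$ the $p$-adic cocharacter lattice, of a
$\Psi$-stable maximal torus. We need three results about these spaces; see also
\cite[\S\,3]{BMO1}.

\begin{Thm} \label{cited}
\begin{enuma}
\item \textup{(\cite{FM})} Let $\GG_c$ be the compact adjoint Lie group of the
same type as $\GG$. There is an equivalence $X\simeq(B\GG_c)\pcom$ which is
compatible with the maximal tori.
\item \textup{(\cite{JMO})} Each component of the monoid $\Aut(X)$ of self
equivalences is contractible. Restriction to the maximal torus embeds
$O=\pi_0(\Aut(X))$ in $N_{GL(\Lambda)}(W)/W$. For each $u\in\Z_p^\times$, the
scalar $u$ is the image of an element $\psi^u\in O$.
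\item \textup{(\cite[Theorem 12.2]{Fr}, \cite{FM})} For each connected
reductive group $\HH$ over $\ol\F_r$ and each Steinberg endomorphism $\sigma$
of $\HH$, the natural map $B(\HH^\sigma)\to(B\HH\pcom)^{h\gen\sigma}$ induces
an equivalence $B(\HH^\sigma)\pcom\simeq(B\HH\pcom)^{h\gen\sigma}$.
\end{enuma}
\end{Thm}

By (a), $X$ is simply connected, and its homotopy groups are finitely
generated $\Z_p$-modules. By (a) and (b), we can identify $X$, $O$, and the
homomorphism $D\to O$ for all characteristics $r\ne p$, and $\psi_r$ maps to
$\psi^r\in O$. The map $D\to O$ is injective, since no nontrivial element of
$W$ preserves the positive chamber. As $W$ is absolutely irreducible, the
$\psi^u$ form a central subgroup of finite index in $O$. So $O$ is a profinite
group with an open central subgroup isomorphic to $\Z_p$.

\subsection{A space which depends only on closures}

For a pair $(\Pi,\sigma)$, let $H$ and $H_0$ be the closures in $O$ of the
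images of $\Pi$ and $\gen\sigma$. We call $(H,H_0)$ the \emph{closure} of the
pair.

\begin{Prop} \label{model}
Let $(\Pi,\sigma)$ be a pair with closure $(H,H_0)$. There is a space $Y$,
depending only on $(H,H_0)$ and the type of $\GG$, such that $A(\Pi,\sigma)$
is a $p$-model of $Y$. The kernel $K$ of this model contains $M_0$, and
$BM_0\to BK$ is a $p$-equivalence.
\end{Prop}

\begin{proof}
We regard $O$, $H$, and $H_0$ as discrete groups when they act on spaces. By
Theorem \ref{cited}(b), $B\Aut(X)\simeq BO$. So there is an $O$-space
$X_O\simeq X$ with the following property: if a group acts on $X$, and acts on
$X_O$ via the induced homomorphism to $O$, then $X$ and $X_O$ are joined by
equivariant maps which are weak equivalences. Set
\[ \Theta=H/H_0,\qquad Y_0=(X_O)^{hH_0},\qquad Y=(Y_0)_{h\Theta}. \]
Since $H_0$ is an infinite procyclic subgroup of $O$, we can write
$H_0=\Z_p\times J$, where $J$ is cyclic of order prime to $p$, and where the
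image of $\sigma$ has first coordinate $1$.

\smallskip
\noindent\textbf{Step 1: } We claim that the restriction map
$Y_0\to(X_O)^{h\gen\sigma}$ is an equivalence. By induction on the Postnikov
tower of $X_O$, it suffices to show that $H^*(H_0;V)\to H^*(\gen\sigma;V)$ is
an isomorphism for each finitely generated $\Z_p$-module $V$ with
$H_0$-action. Since $V=\varprojlim V/p^iV$, we can assume $V$ is finite.

Then $H_0$ acts through a finite quotient $\Z/p^i\times J$, which is generated
by $\sigma$, and $V=V^J\oplus[V,J]$. Both groups have zero cohomology with
coefficients in $[V,J]$: the first since $|J|$ is prime to $p$, and the second
since $\sigma-1$ is invertible there. The module $V^J$ is filtered by trivial
modules $\F_p$. Finally, $H^*(H_0;\F_p)\cong H^*(\Z_p;\F_p)\cong
H^*(\Z;\F_p)$, because $\Z_p/\Z$ is uniquely $p$-divisible. This proves the
claim.

\smallskip
\noindent\textbf{Step 2: } The homomorphism $\Phi\to\Theta$ is onto, since
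$\Phi$ is finite and $\Pi$ has dense image in $H$. We claim that its kernel
$\Phi_0$ has order prime to $p$. Assume $y\in\Pi$ maps into $H_0$ and
$y^p=\sigma^m$. Comparing first coordinates in $H_0$, we see that $p\,|\,m$.
Then $z=y\sigma^{-m/p}$ satisfies $z^p=1$. It lies in the torsion subgroup $D$
of $\Psi$, and its image in $H_0$ is trivial since $H_0$ has no $p$-torsion.
So $z=1$, and $y\in\gen\sigma$.

\smallskip
\noindent\textbf{Step 3: } Set $A=A(\Pi,\sigma)$. The natural map $BM\to
X^{h\gen\sigma}$ is $\Phi$-equivariant, and so is the restriction map in Step
1. We thus get a map
\[ BA\simeq(BM)_{h\Phi}\longrightarrow(X^{h\gen\sigma})_{h\Phi}\simeq
   (Y_0)_{h\Phi}\longrightarrow(Y_0)_{h\Theta}=Y \]
which covers $B\Phi\to B\Theta$. On fibers, it is the $p$-completion map
$BM\to Y_0\simeq BM\pcom$ by Theorem \ref{cited}(c). Hence $\pi_1(Y)$ is an
extension of $\Theta$ by $M/O^p(M)$, and $A\to\pi_1(Y)$ is onto. Its kernel $K$
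contains $O^p(M)$ with index $|\Phi_0|$.

The composite $BO^p(M)\to BK\to\til Y$ is a $p$-equivalence by Lemma
\ref{basic}(c). The first map is surjective in mod $p$ homology, since the
index is prime to $p$ by Step 2. So both maps are $p$-equivalences, and $A$ is
a $p$-model of $Y$.

\smallskip
\noindent\textbf{Step 4: } Clearly $M_0\le O^p(M)$, and it remains to show that
$BM_0\to BO^p(M)$ is a $p$-equivalence. Let $\GG_1$ be the quotient of the
simply connected cover of $\GG$ by the Sylow $p$-subgroup of its center. The
map $\GG_1\to\GG$ is onto, with finite kernel of order prime to $p$. Hence
$B\GG_1\to B\GG$ is a $p$-equivalence, and so is $B(\GG_1^\sigma)\to BM$ by
Theorem \ref{cited}(c). If $M_1\le M$ is the image of $\GG_1^\sigma$, it
follows that $BM_1\to BM$ is a $p$-equivalence. By the Lang--Steinberg
theorem, $M_1/M_0$ is the Sylow $p$-subgroup of the abelian group $M/M_0$. So
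$M_1\cap O^p(M)=M_0$, and the result follows from Lemma \ref{basic}(c), applied
to the quotient $M/O^p(M)$.
\end{proof}

\subsection{Small pairs with a given closure}

For an integer $x>1$ prime to $p$, set $\nu(x)=v_p(x^{p-1}-1)$ if $p$ is odd,
and $\nu(x)=v_2(x^2-1)-1$ if $p=2$. Then $\nu(x)\ge1$ and
$\nu(x^t)=\nu(x)+v_p(t)$.

Let $(\Pi,\sigma)$ be a standard pair, and set $D_0=\Pi\cap D$. We can write
\begin{equation} \label{e:pair}
\Pi=D_0\rtimes\gen\gamma,\qquad \gamma=\delta\psi_r^m,\qquad
\sigma=d\gamma^t,
\end{equation}
where $\delta\in D$, $d\in D_0$, and $m,t\ge1$. Set $u=r^m$ and $j=v_p(t)$.
Then $M$ is defined over the field of order $q=u^t$, and $|\Phi|=|D_0|\cdot t$.

\begin{Prop} \label{small}
In the situation of \eqref{e:pair}, there are a prime $r'\ge5$ different from
$p$, and a standard pair $(\Pi',\sigma')$ for the group of the same type over
$\ol\F_{r'}$, which has the same closure as $(\Pi,\sigma)$ and satisfies
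\[ \log|A(\Pi',\sigma')|\le C\,\ell^2p^3\,\nu(u)\,p^j. \]
\end{Prop}

\begin{proof}
Set $N=6p(p-1)$ and $b=v_p(u^N-1)\le\nu(u)+2$. The closure of $\gen{u^N}$ in
$\Z_p^\times$ is $1+p^b\Z_p$. Choose a class modulo $p^{b+2}$ which is
congruent to $u$ modulo $p^b$ and contains neither $2$ nor $3$. By Linnik's
theorem \cite{Li}, it contains a prime $r'$ with $\log r'\le C\nu(u)\log p$.
Choose $t'\equiv t$ (mod $Np^j$) with $1\le t'\le Np^j$, and set
\[ \gamma'=\delta\psi_{r'},\qquad \Pi'=D_0\rtimes\gen{\gamma'},\qquad
   \sigma'=d(\gamma')^{t'}. \]
Since $6\,|\,(t'-t)$, the elements $\sigma$ and $\sigma'$ have the same
component $d\delta^t$ in $D$. It commutes with $\delta$ and $D_0$, since
$\sigma$ is central in $\Pi$. So $\sigma'$ is central in $\Pi'$.

We now compute in $O$. Let $\Gamma$ be the closure of $\gen\gamma$. Since
$\delta^N=1$, the subgroup $\Gamma^N$ of $N$-th powers is the pro-$p$ group
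$\{\psi^x\,|\,x\in1+p^b\Z_p\}$. So each maximal open subgroup of $\Gamma$ has
index dividing $N$, and contains $\Gamma^N$. As
$\gamma'=\gamma\psi^{r'/u}\in\gamma\Gamma^N$, it too is a topological generator
of $\Gamma$. Hence $\Pi$ and $\Pi'$ have the same closure $D_0\Gamma$.

Next, $d$ commutes with $\gamma$ since $\sigma$ does. So $\sigma^N=\gamma^{Nt}$,
and $H_0^N=\Gamma^{Np^j}$ is a pro-$p$ group. Also,
\[ \sigma'=\sigma\cdot\gamma^{t'-t}\cdot(\psi^{r'/u})^{t'}\in
   \sigma\Gamma^{Np^j}=\sigma H_0^N, \]
since $Np^j\,|\,(t'-t)$ and $p^j\,|\,t'$. As before, this shows that $\sigma'$
generates $H_0$ topologically.

Finally, the group $M'$ of fixed points of $\sigma'$ is defined over the field
of order $q'=(r')^{t'}$. So $|M'|\le(q'+1)^{\dim\GG}\le(q')^{8\ell^2}$. Since
$|\Pi'/\gen{\sigma'}|\le6t'$ and $t'\le6p^{j+2}$, the bound follows.
\end{proof}

In the presence of a special isogeny, we keep the characteristic fixed.

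\begin{Prop} \label{small2}
Assume $(\GG,r,p)$ is $(F_4,2,3)$ or $(G_2,3,2)$, and let $(\Pi,\rho^f)$ be a
pair for $\GG$. There is a pair $(\Pi',\sigma')$ for $\GG$ with the same
closure and with $\log|A(\Pi',\sigma')|\le Cf_p$.
\end{Prop}

\begin{proof}
The closure of $\gen\rho$ in $O$ is $\Z_p\times J$, where $J$ is a fixed cyclic
group of order prime to $p$. For $n\ge1$, set $n'=n_p\cdot\gcd(n,|J|)$. Then
$\gen{\rho^n}$ and $\gen{\rho^{n'}}$ have the same closure. Write
$\Pi=\gen{\rho^m}$, so that $m\,|\,f$ and $m'\,|\,f'$. We take
$\Pi'=\gen{\rho^{m'}}$ and $\sigma'=\rho^{f'}$, for which
$\log|A(\Pi',\sigma')|\le Cf'\le C|J|f_p$.
\end{proof}

\section{The order of a minimal realization} \label{s:bound}

\subsection{Sylow subgroups of simple groups}

We first compare the size of a simple group with that of its Sylow
$p$-subgroups, assuming that these are nonabelian.

\begin{Lem} \label{sylow}
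Let $L$ be a finite simple group with a nonabelian Sylow $p$-subgroup $P$.
\begin{enuma}
\item If $L$ is not one of the groups $M_0$ of Section \ref{s:Lie} for a prime
$r\ne p$, then $\log|L|\le C(\log|P|)^3$.
\item If $L=M_0$, where $\sigma=\tau\psi_r^f$ and $q=r^f$, then there is an
integer $k$ such that
\[ k\ge p-1,\qquad \ell\le8pk,\qquad\textup{and}\qquad
   |P|\ge p^{k\nu(q)}/(\ell+1). \]
\item If $L=M_0$, where $\sigma=\rho^f$, then $(\GG,r,p)$ is $(F_4,2,3)$ or
$(G_2,3,2)$, and $|P|\ge f_p^2$. If $f$ is odd, then $p=3$ and
$L\cong\tF(2^f)$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } We can ignore finitely many groups. If $L$ is of Lie type in
characteristic $p$, then $\log|L|\le C\log|P|$. If $L$ is alternating of degree
$n$, then $n\ge p^2$ since $P$ is nonabelian. So $\log_2|P|\ge[n/p]-1\ge\sqrt
n-2$, while $\log|L|\le n\log n$.

\smallskip
\noindent\textbf{(b) } The order of $M$ is a power of $q$ times a product
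$\prod_m\phi_m(q)^{k_m}$, where $\phi_m$ is the $m$-th cyclotomic polynomial.
Let $e$ be the order of $q$ modulo $p$ (modulo $4$ if $p=2$), and set $k=k_e$.
Since $v_p(\phi_e(q))=\nu(q)$ and $|M/M_0|\le\ell+1$, the last inequality
holds.

If $p=2$, then $k\ge1=p-1$, since $k_1,k_2\ge1$ for all types. Assume $p$ is
odd. Then $p$ divides $\phi_m(q)$ only when $m=ep^i$ for some $i\ge0$, and $M$
has an abelian subgroup of order $\phi_e(q)^k$ \cite{BrM}. As $P$ is
nonabelian, $k_{ep^i}>0$ for some $i\ge1$.

For a classical group, the order formulas give
\[ [n/m^*]-1\le k_m\le[n/m^*]. \]
Here $n=\ell+1$ in type $A$, and $m^*$ is the order of $\zeta$ in the linear
case and of $-\zeta$ in the unitary case, for a root of unity $\zeta$ of order
$m$. In the other types, $n=\ell$ and $m^*=m/\gcd(m,2)$. When $p$ is odd,
$(ep^i)^*=e^*p^i$, so $n\ge e^*p$ and $k\ge p-1$. For all $p$, we have
$\ell\le n<e^*(k+2)\le6pk$.

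For the other types, including ${}^3\!D_4$, we have $\ell\le8$ and
$k_1,k_2\ge2$. This settles $p\le3$. For $p\ge5$, the condition $k_{ep^i}>0$
holds only in the following cases: $p=5$, $e\le2$, type $E_6$, $E_7$, or $E_8$,
with $k\ge6$; $p=5$, $e=4$, type $E_8$, with $k=4$; and $p=7$, $e\le2$, type
$E_7$ or $E_8$, with $k\ge7$.

\smallskip
\noindent\textbf{(c) } The Sylow $p$-subgroups of $M$ are abelian when $p\ne r$
does not divide $|W|$ \cite[\S\,4.10]{GLS}, and the Sylow $2$-subgroups of
${}^2G_2(3^f)$ are abelian. This leaves the cases listed. For $(F_4,2,3)$,
$|L|$ is divisible by $(2^f+1)^2$ or $(2^f-1)^2$ as $f$ is odd or even. For
$(G_2,3,2)$, $f$ is even and $|L|$ is divisible by $(3^f-1)^2$. In each case,
the number being squared is divisible by $f_p$.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}}

We bound each component separately, and then add up the estimates.

\begin{Prop} \label{component}
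Let $L$ be a component of a minimal realization $G$, and set
\[ s(L)=|\ol L|_p\cdot|N_G(L):LC_G(L)|_p. \]
Then for $\theta\in\{1/2,\theta_p\}$, we have $\log|\ol L|\le
C(\theta)s(L)^\theta$, where $C(\theta)$ depends only on $\theta$.
\end{Prop}

\begin{proof}
Set $s=s(L)$. By Lemma \ref{minimal}, $Z(L)$ is a $p$-group, and Lemma
\ref{sylow} applies to $\ol L$. There is nothing more to prove in case (a) of
that lemma. So assume $\ol L=M_0$. The subgroup of $\Aut(\ol L)$ generated by
$M$ and the image of $N_G(L)$ has the form $A(\Pi,\sigma)$, and $\Phi$ is a
quotient of $N_G(L)/LC_G(L)$. By Propositions \ref{model} and \ref{replace},
\begin{equation} \label{e:compare}
|\ol L|\le|A(\Pi',\sigma')|\quad\textup{for each pair $(\Pi',\sigma')$ of the
same type and closure.}
\end{equation}

If $\Psi=\gen\rho$, then $p\le3$ by Lemma \ref{sylow}(c), so $\theta=1/2$. By
\eqref{e:compare} and Proposition \ref{small2}, $\log|\ol L|\le Cf_p\le
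Cs^{1/2}$.

Otherwise the pair is standard, and we use the notation of \eqref{e:pair}. Let
$k$ be as in Lemma \ref{sylow}(b), and set $x=k\nu(u)\ge p-1$. Since $p^j$
divides $|\Phi|$ and $\nu(q)=\nu(u)+j$,
\[ (\ell+1)s\ \ge\ p^j\cdot p^{k(\nu(u)+j)}\ \ge\ p^{pj}\cdot p^x. \]
As $\theta p\ge1$, this implies $p^j\le(\ell+1)\,2^{-\theta x}s^\theta$. Now
$p\le x+1$ and $\ell\le8pk$. So by \eqref{e:compare} and Proposition
\ref{small},
\[ \log|\ol L|\ \le\ C\ell^2p^3\nu(u)p^j\ \le\
   C(x+1)^9\,2^{-\theta x}\,s^\theta. \]
The coefficient of $s^\theta$ is bounded in terms of $\theta$ alone.
\end{proof}

\begin{Thm} \label{T:bound}
Let $G$ be a minimal realization of a fusion system over $S$. Then for
$\theta\in\{1/2,\theta_p\}$, we have $\log|G|\le C'(\theta)|S|^\theta$, where
$C'(\theta)$ depends only on $\theta$.
\end{Thm}

\begin{proof}
Let $L_1,\dots,L_m$ be the components of $G$. Each $\ol L_i$ has order
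divisible by $p$, and the layer $E(G)$ is contained in $L_iC_G(L_i)$. Hence
$|S|\ge2^{m-1}s(L_i)$ for each $i$. By Proposition \ref{component},
\[ \sum_{i=1}^m\log|\ol L_i|\ \le\ C(\theta)\,m\,2^{-\theta(m-1)}|S|^\theta, \]
and $m2^{-\theta(m-1)}$ is bounded in terms of $\theta$.

Since $O_{p'}(G)=1$, the generalized Fitting subgroup is
$F^*(G)=O_p(G)E(G)$, and its centralizer is $Z(O_p(G))$. An automorphism of
$E(G)$ is determined by its action on $E(G)/Z(E(G))$. Also, $|\Aut(\ol
L_i)|\le|\ol L_i|^2$, since simple groups are generated by two elements. Thus
\[ |G|\ \le\ |S|\cdot|\Aut(O_p(G))|\cdot m!\cdot\prod_{i=1}^m|\ol L_i|^2. \]
Here $m\le\log_2|S|$ and $|\Aut(O_p(G))|\le|S|^{\log_2|S|}$. So the first three
factors contribute at most $C(\log|S|)^2$ to $\log|G|$.
\end{proof}

\section{Deciding realizability} \label{s:alg}

The exponential term in Theorem \ref{T:bound} comes from field automorphisms
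and from the groups $\tF(2^f)$. It disappears when we look at the other simple
groups by themselves.

\begin{Lem} \label{simple}
Let $L$ be a finite simple group with a nonabelian Sylow $p$-subgroup $P$.
Unless $p=3$ and $L\cong\tF(2^f)$, there is a simple group $L'\sim_pL$ with
$\log|L'|\le C(\log|P|)^7$.
\end{Lem}

\begin{proof}
By Lemma \ref{sylow}(a,c), we can assume $L=M_0$, where $\sigma=\tau\psi_r^f$.
Apply Proposition \ref{small} to the pair $(\gen\sigma,\sigma)$, for which
$u=q$ and $j=0$. Let $L'$ be the group $M_0$ of the resulting pair; it is
simple since $r'\ge5$. By Proposition \ref{model}, there are $p$-equivalences
$BL\to\til Y\leftarrow BL'$, and so $L'\sim_pL$.

Let $k$ be as in Lemma \ref{sylow}(b), and set $x=k\nu(q)$. Then
$2^x\le(8x(x+1)+1)|P|$, so $x\le C\log|P|$. Also, $\log|L'|\le
C\ell^2p^3\nu(q)\le C(x+1)^7$.
\end{proof}

Recall that a \emph{component} of $\calf$ is a subnormal subsystem $\calc$ such
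that $O^p(\calc)=\calc$ and $\calc/Z(\calc)$ is simple. We use three known
results about a saturated fusion system $\calf$.
\begin{enumerate}[(i) ]
\item If some realizable normal subsystem of $\calf$ contains all components
of $\calf$, then $\calf$ is realizable \cite[Theorem A]{BMOR}.
\item If $Z$ is central in $\calf$ and $\calf/Z$ is realizable, then so is
$\calf$ \cite[Corollary 6.14]{BCGLO}.
\item If $\cale\nsg\calf$ is a subsystem over $R$, then each component of
$\calf$ is contained in $\cale$ or centralizes $\cale$. In the second case it
is contained in $C_\calf(R)$ \cite[9.6]{As}.
\end{enumerate}
The next criterion is a variant of those in \cite{BMOR} and \cite{HL}, in a
form suited to computation.

\begin{Prop} \label{criterion}
A saturated fusion system $\calf$ is realizable if and only if there are a
normal subsystem $\cale\nsg\calf$ and a subgroup $P\nsg\cale$ such that
\begin{enuma}
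\item $\cale$ contains all components of $\calf$;
\item $\Aut_\cale(P)$ is a $p$-group; and
\item $\cale/P$ is a (possibly empty) product of fusion systems of finite
simple groups with nonabelian Sylow $p$-subgroups.
\end{enuma}
\end{Prop}

\begin{proof}
Assume (a)--(c) hold. Set $P_0=1$, and let $P_{i+1}/P_i$ be the group of fixed
points of $\Aut_\cale(P)$ on $P/P_i$. By (b), this series reaches $P$, and
$P_{i+1}/P_i$ is central in $\cale/P_i$. Since $\cale/P$ is realizable, so is
$\cale$ by (ii), and so is $\calf$ by (i).

Conversely, let $G$ be a minimal realization of $\calf$, with Sylow subgroup
$S$. Set $R=S\cap F^*(G)$, $\cale=\calf_R(F^*(G))$, and $P=O_p(G)$. Then
$\cale\nsg\calf$ by \cite[Proposition I.6.2]{AKO}. Point (b) is clear, and (c)
holds by Lemma \ref{minimal}.

Assume a component $\calc$ of $\calf$ is not contained in $\cale$. By (iii),
it is contained in $C_\calf(R)$, which is the fusion system of $C_G(R)$. This
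group centralizes $P$ and normalizes each component $L$ of $G$, and its image
in $\Aut(\ol L)$ centralizes a Sylow $p$-subgroup of $\ol L$. The centralizer
of that subgroup in $\ol L$ has a normal $p$-complement, and $\Out(\ol L)$ is
solvable. So $C_G(R)$ is $p$-solvable. Hence $C_S(R)$ has a series of subgroups
which are strongly closed in $C_\calf(R)$, with abelian quotients.

Intersect this series with the Sylow subgroup of $\calc$, and pass to
$\calc/Z(\calc)$. The first nontrivial term is abelian and strongly closed,
hence normal \cite[Corollary I.4.7]{AKO}. So the simple system $\calc/Z(\calc)$
is that of a group of order $p$. This contradicts $O^p(\calc)=\calc$, and
proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Set $n=\log_2|S|$, and call a quantity \emph{small} if it is at most
$\exp(n^{O(1)})$. Each subgroup of $S$ is generated by at most $n$ elements, so
the number of subgroups of $S$ and of homomorphisms between them is small. We
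can therefore list all morphisms in a subsystem with given generators, in a
small number of steps. The same is true of testing saturation or normality
from the definitions, of forming centers, focal subgroups, and quotients, and
of testing two fusion systems for isomorphism.

We next list the normal subsystems of $\calf$. Let $\cale\nsg\calf$ be one of
them, over $T$. For $Q\le T$, the group $\Aut_\cale(Q)$ is normal in
$\Aut_\calf(Q)$, so it contains the normal closure $B_Q$ of $\Aut_T(Q)$ in
$\Aut_\calf(Q)$. If $Q<T$ is fully normalized in $\cale$, then by the Frattini
argument and the extension axiom, each element of $\Aut_\cale(Q)$ is the
product of an element of $B_Q$ and the restriction of a morphism in $\cale$
defined on $N_T(Q)$. By Alperin's fusion theorem and downward induction on
$|Q|$, it follows that $\cale$ is generated by $\Aut_\cale(T)$ and the $B_Q$.
Thus $\cale$ is determined by $T$ and $\Aut_\cale(T)$. The latter is generated
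by at most $n^2$ elements of $\Aut(T)$. So there is a small number of
candidates for $\cale$, and we can construct and test each of them.

On passing to a proper normal subsystem, either the Sylow subgroup becomes
smaller, or it stays the same and its group of automorphisms becomes smaller.
So a strictly decreasing subnormal chain has length at most $(n+1)^3$. By
iterating the last paragraph, we can list all subnormal subsystems of $\calf$,
and hence its components, in a small number of steps. (Recall that
$O^p(\calc)=\calc$ exactly when the focal subgroup of $\calc$ is its Sylow
subgroup.)

It remains to test condition (c) of Proposition \ref{criterion} for each choice
of $\cale$ and $P$. The Sylow subgroup of $\cale/P$ has a small number of
direct decompositions, since each has at most $n$ factors. For each of these,
we check whether $\cale/P$ is the product of its full subcategories over the
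factors, and if so we examine each factor. By Lemma \ref{simple}, it suffices
to compare it with the fusion systems of the simple groups $L'$ with
$\log|L'|\le Cn^7$, and when $p=3$, with those of the groups $\tF(2^f)$. The
groups $L'$ have small order. So they can be written out from their standard
generators, and their fusion systems computed, in a small number of steps. The
$3$-fusion systems of the groups $\tF(2^f)$ are described explicitly, for all
$f$, in the classification of fusion systems over $3$-groups of rank two
\cite[\S\,5]{DRV}, and we compare with that description directly.
\end{proof}

\section{Examples} \label{s:ex}

We now prove Theorem \ref{ThC}. Proposition \ref{ex1} does this for $p\ne3$,
and Proposition \ref{ex2} for $p=3$. The following lemma is used in both cases.

\begin{Lem} \label{Op}
Let $G$ be a finite group with Sylow $p$-subgroup $S$, where $|Z(S)|=p$. Assume
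$x\in S$ is $G$-conjugate to an element of $Z(S)$, and $[B,x,x]\ne1$ for some
$B\le S$. Then $O_p(G)=1$.
\end{Lem}

\begin{proof}
Otherwise, $V=Z(O_p(G))$ is a nontrivial normal subgroup of $S$, and so it
contains $Z(S)$. Since $V\nsg G$, it contains $x$ and $[B,x]$. As $V$ is
abelian, $[B,x,x]=1$.
\end{proof}

\subsection{Linear groups with field automorphisms}

\begin{Prop} \label{ex1}
Let $u$ be a prime with $u\equiv1+p$ \textup{(mod $p^2$)} if $p$ is odd, and
$u=5$ if $p=2$. For $j\ge1$, set $q=u^{p^j}$ and
$\Gamma=PGL_p(q)\rtimes\gen\varphi$, where $\varphi$ is the field automorphism
$y\mapsto y^u$. Let $S$ be a Sylow $p$-subgroup of $\Gamma$. There is $c_p>0$,
independent of $j$, such that $\log|G|\ge c_p|S|^{1/p}$ for each $G\sim_p\Gamma$.
\end{Prop}

\begin{proof}
Set $a=v_p(q-1)$, which is $j+1$ if $p$ is odd and $j+2$ if $p=2$. Let
$B\cong(\Z/p^a)^{p-1}$ be the Sylow $p$-subgroup of the diagonal torus, and let
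$x$ be the class of the permutation matrix of a $p$-cycle. We can take
$S=B\rtimes(\gen x\times\gen\varphi)$. Thus $|S|=p^{a(p-1)+1+j}\le p^{pj+2p}$.

The element $\varphi$ acts on $B$ as the scalar $u$, which has order $p^j$
modulo $p^a$. No nontrivial power of $x$ acts as a power of $\varphi$: look at
$B/B^p$ if $p$ is odd, and at $B/B^4$ if $p=2$. So $C_S(B)=B$, and $Z(S)\le
C_B(x)$. This last group has order $p$. It is generated by the class of
$\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, for $\zeta\in\F_q^\times$ of
order $p$, and that element is conjugate to $x$. Also,
$|[B,x,x]|\ge|B|/p^2>1$.

Now assume $G\sim_p\Gamma$, and identify the two fusion systems. We can assume
$O_{p'}(G)=1$. By Lemma \ref{Op}, $O_p(G)=1$. So $F^*(G)=L_1\times\dots\times
L_m$, where the $L_i$ are nonabelian simple groups of order divisible by $p$.
Since $S$ has $p$-rank at most $p+1$, we have $m\le p+1$.

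By the focal subgroup theorem, $G$ has a cyclic quotient of order $p^j$, since
$\Gamma$ does. As $F^*(G)$ is perfect, the group $G/F^*(G)\le\Out(F^*(G))$
contains an element of order $p^j$. Its $m!$-th power lies in
$\prod_i\Out(L_i)$, and hence $|\Out(L_i)|\ge p^j/(p+1)!$ for some $i$. But
$|\Out(L)|\le C\log|L|$ for all finite simple groups $L$, by the known
description of these groups \cite[\S\,2.5]{GLS}. The result follows, since
$p^j\ge p^{-2}|S|^{1/p}$.
\end{proof}

\subsection{Ree groups at the prime 3}

\begin{Prop} \label{ex2}
Set $p=3$ and $\Gamma=\tF(2^{3^{a-1}})$, and let $S$ be a Sylow $3$-subgroup of
$\Gamma$. There is $c>0$ such that for all large $a$, $\log|G|\ge c|S|^{1/2}$
for each $G\sim_3\Gamma$.
\end{Prop}

\begin{proof}
We use the following facts (see \cite{Ma} and \cite[\S\,4.7]{GLS}). All
elements of order $3$ in $\Gamma$ are conjugate. The group $S$ is a Sylow
$3$-subgroup of a subgroup $SU_3(2^{3^{a-1}})$. Thus $S=B\rtimes\gen x$ has
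order $3^{2a+1}$ and $3$-rank two, where $B\cong(\Z/3^a)^2$, $|x|=3$, and
$Z(S)=C_B(x)$ has order $3$. Finally, $\Aut_\Gamma(B)\cong GL_2(3)$ acts
irreducibly on $B/B^3$.

Assume $G\sim_3\Gamma$ and $O_{3'}(G)=1$. For $a\ge2$, Lemma \ref{Op} shows
that $O_3(G)=1$. So $F^*(G)$ is a product of simple groups of order divisible
by $3$, and it contains all elements of order $3$ in $G$. In particular, it
contains $x$ and the subgroup $[B,x]$ of index $3$ in $B$. Hence it contains
$B$, by the irreducibility of $B/B^3$. Thus $S\le F^*(G)$, and $L=F^*(G)$ is
simple since $Z(S)$ is cyclic.

Only finitely many sporadic groups, alternating groups, and groups of Lie type
in characteristic $3$ have $3$-rank two. So for large $a$, $L$ is of Lie type
in another characteristic, with nonabelian Sylow $3$-subgroups of rank two. By
\cite[Theorem 4.10.3]{GLS} and the order formulas, $L$ is one of the groups
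$PSL_3(q)$, $PSU_3(q)$, ${}^3\!D_4(q)$, $G_2(q)$, or $\tF(2^f)$. In the first
three cases, $v_3(|L|)$ is even, while $v_3(|S|)$ is odd. In $G_2(q)$, there are
two classes of elements of order $3$, with centralizers $SL_3^\pm(q)$ and
$GL_2^\pm(q)$, and these cannot be fused in $G$. Hence $L\cong\tF(2^f)$.

Comparing Sylow orders gives $v_3(2^f+1)=a$, and so $3^{a-1}$ divides $f$.
Therefore $\log|G|\ge f\log2\ge3^{-3/2}(\log2)\,|S|^{1/2}$.
\end{proof}

\end{document}
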